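\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{oq}{Open Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Hardness of Approximate Nearest Neighbor Search\\ Without Algebraic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rubinstein showed that, under the Strong Exponential Time Hypothesis (SETH), for every $\delta>0$ there is an $\varepsilon>0$ such that $(1+\varepsilon)$-approximate Bichromatic Closest Pair in Euclidean, Manhattan, or Hamming distance has no $O(N^{2-\delta})$-time algorithm. His proof, like the later proofs known to us, rests on Algebraic Geometry (AG) codes.

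We give a self-contained proof that needs only linear algebra and the bound on the number of roots of a univariate polynomial. As in the original, the reduction is deterministic, starts from Orthogonal Vectors, and produces Boolean vectors of dimension $O(\log N)$. The AG codes are replaced by functions on a group of $4\times4$ matrices that have low degree along four families of lines. Their complete analysis takes about two pages.
\end{abstract}

\section{Introduction}

In {\sc Bichromatic Closest Pair} we are given two collections $A,B$ of $N$ vectors, and we look for $a\in A$ and $b\in B$ at minimum distance. This is the offline form of nearest neighbor search. For every fixed $\varepsilon>0$ a $(1+\varepsilon)$-approximation can be found in truly subquadratic time, but the known savings in the exponent vanish as $\varepsilon\to0$ \cite{ACW16}. The main theorem of \cite{Rub18} says that, under SETH, they must vanish.

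\begin{thm}[\cite{Rub18}]\label{thm:intro}
Assume SETH. For every $\delta>0$ there is an $\varepsilon>0$ such that no $O(N^{2-\delta})$-time algorithm computes a $(1+\varepsilon)$-approximation to {\sc Bichromatic Closest Pair} in Euclidean, Manhattan, or Hamming distance.
\end{thm}

The original reduction is short, but its difficulty lies in one imported result: the existence of good codes over a fixed field whose products also have good distance. That result depends on the Riemann--Roch theorem, on genus and point counts in a tower of function fields \cite{GS96}, and on an algorithm for finding bases in the tower \cite{SAKSD01}.

We prove Theorem~\ref{thm:intro} from first principles, in the detailed form of \cite[Theorem~4.1]{Rub18}; see Theorem~\ref{thm:main}. The only result we quote is the standard reduction from SETH to Orthogonal Vectors. The lower bounds of \cite{Rub18} for edit distance and for nearest neighbor data structures are derived there from this theorem as a black box, so they no longer depend on AG codes either.

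\begin{rem}\label{rem:quant}
The theorem asserts no particular relation between $\varepsilon$ and $\delta$, and we do not optimize one. If $c\log N$ is the dimension of the hard Orthogonal Vectors instances, our $1/\varepsilon$ is doubly exponential in $c/\delta$. It is roughly singly exponential in \cite{Rub18} and polynomial in \cite{CW19,AR23}.
\end{rem}

\subsection{Techniques}

\subsubsection*{Distributed PCP}

We keep the outer structure of \cite{ARW17,Rub18}. It calls for a Merlin--Arthur (MA) protocol for Set Disjointness on $m$ elements in which Merlin sends an arbitrarily small constant times $m$ bits and Bob sends $O(1)$ bits. The protocol of Aaronson and Wigderson \cite{AW09} achieves this once it is given linear codes $U,V,W$ over a fixed field with three properties. The codes $U$ and $V$ have a common set of message positions of linear size, their pointwise products lie in $W$, and $W$ has linear distance. Unlike in \cite{Rub18}, we let Alice and Bob use different codes.

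We also make one change to the protocol. In \cite{Rub18} the characteristic of the field grows with the parameters, so that intersections cannot cancel. We have Bob write each short block of his input as an indicator vector. Then each sum has at most one nonzero term, and any single field will do.

\subsubsection*{Reed--Solomon codes on a matrix group}

Our codewords are functions from a finite group $G$ to $\F_p$, for a constant prime $p$. The group has four generating subgroups of order $p$, which give four directions of ``lines'' through every point. For a small constant $\theta$, the codes are defined by these degree bounds along lines:
\[
\begin{array}{c|cccc}
\text{direction} & 0 & 1 & 2 & 3\\ \hline
U & \text{constant} & <p/4 & <(1-\theta)p & <p/4\\
V & <(1-\theta)p & <p/4 & \text{constant} & <p/4\\
W & <(1-\theta)p & <(1-\theta)p & <(1-\theta)p & <(1-\theta)p
\end{array}
\]
The multiplication property can be read off the table. The distance of $W$ follows from a short eigenvalue computation.

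The usual obstacle is the rate, since $U$ has far more constraints than coordinates. We get around it in two steps. Directions $3,0,1$ generate a subgroup of constant size, and on each of its cosets we write down many solutions of these three conditions. Direction $2$ commutes with direction $0$, along which our functions are constant. So the lines of direction $2$ come in bundles of $p$ that impose identical equations, and now there are few enough equations to count.

\subsection{Related work}

\paragraph{Distributed PCP.}
The framework is due to Abboud, Rubinstein, and Williams \cite{ARW17}, and the use of general multiplication codes in place of polynomials goes back to Meir \cite{Mei13}. Apart from the change just described, Sections~\ref{sec:cc} and~\ref{sec:cp} follow \cite{Rub18}. The refinements in \cite{Che18,CW19,AR23} also use AG codes.

\paragraph{Codes on coset complexes.}
Our group belongs to the family of Kaufman and Oppenheim \cite{KO18}, and its expansion is known. The local eigenvalue bound is that of \cite{EJ10}, and the passage from local to global bounds is in the tradition of \cite{DJ02,Kas09,KO18}. We include a direct proof of the case we need.

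Dinur, Liu, and Zhang \cite{DLZ23} put Reed--Solomon codes on the lines of such groups, obtaining Tanner codes \cite{Tan81,SS96} with distance and multiplication. They also introduced the method of exhibiting codewords as polynomials in functions that are affine on lines. Our codes are an instance of their framework. In the triples they obtain, however, only one of the two factors is shown to have constant rate. See \cite{KT26} for another approach to Reed--Solomon Tanner codes of low local rate.

\paragraph{Good multiplication codes.}
The closest work is by Li \cite{Li26}, who recently constructed good locally testable codes with multiplication on coset complexes, and who reports an independent construction by Gay and Jeronimo on arithmetic cubical complexes. Li's theorem prompted our search for a construction on coset complexes. The idea of letting the two factors have high degree in different directions also appears there. Li's codes could serve in our protocol, but they require a specially designed noncommutative coefficient algebra and the rate bound for lifted Reed--Solomon codes. We do not need local testability, and we use neither tool. What we believe to be new is the degree pattern above, its rate argument, and the resulting elementary proof of Theorem~\ref{thm:intro}.

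\subsection{Discussion and open problems}

The rate of our codes is at most $1/p$, whereas AG codes keep their rate as the characteristic grows. This is why we use indicator vectors, and they are the source of the extra exponential in Remark~\ref{rem:quant}.

\begin{oq}
Is there an equally short construction whose rate and distance are independent of the characteristic? Is there one with $U=V$?
\end{oq}

\section{Preliminaries}

\subsection{Complexity assumptions}

\begin{conjecture}[SETH \cite{IP01}]
For every $\eta>0$ there is a $k$ such that $k$-SAT with $n$ variables has no $O(2^{(1-\eta)n})$-time algorithm.
\end{conjecture}

An instance of {\sc Orthogonal Vectors} consists of $A,B\subseteq\{0,1\}^m$ with $|A|=|B|=N$. The question is whether some $\alpha\in A$ and $\beta\in B$ are disjoint as subsets of $[m]$.

\begin{conjecture}[Orthogonal Vectors Conjecture, OVC]
For every $\delta>0$ there is a $c>0$ such that {\sc Orthogonal Vectors} in dimension $m=c\log N$ has no $O(N^{2-\delta})$-time algorithm.
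\end{conjecture}

SETH implies OVC \cite{Wil05,IPZ01}, so we assume only OVC. Logarithms are in base $2$.

\subsection{Multiplication codes}

The following theorem replaces the AG codes. We prove it in Section~\ref{sec:codes}.

\begin{thm}\label{thm:codes}
There are a prime $p$ and a constant $\gamma>0$ with the following property. Given $k\geq1$, one can construct in $\poly(k)$ time a set $X$ of size at most $k/\gamma$, a subset $I\subseteq X$ of size $k$, and bases of linear spaces $U,V,W\subseteq\F_p^X$ that satisfy:
\begin{description}
\item[Systematicity] Every function $I\to\F_p$ extends to a member of $U$, and also to a member of $V$.
\item[Multiplication] If $u\in U$ and $v\in V$, their pointwise product $uv$ is in $W$.
\item[Distance] Every nonzero $w\in W$ is nonzero on at least $\gamma|X|$ points.
\end{description}
\end{thm}

\section{Communication complexity}\label{sec:cc}

In Set Disjointness, Alice holds $\alpha\in\{0,1\}^m$, Bob holds $\beta\in\{0,1\}^m$, and Merlin sees both. Let $p$ and $\gamma$ be the absolute constants of Theorem~\ref{thm:codes}.

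\begin{thm}\label{thm:MA}
Fix an integer $T\geq1$, and let $\Sigma=\F_p^{2^T}$. For every $m$ there are a set $X$ with $\lceil m/T\rceil\leq|X|\leq\lceil m/T\rceil/\gamma$ and a protocol, computable in $\poly(m)$ time, of the following form.
\begin{enumerate}
\item Merlin gives Alice a vector $\mu\in\F_p^X$.
\item A uniformly random $x\in X$ is announced.
\item Bob gives Alice one symbol $\sigma\in\Sigma$, determined by $\beta$ and $x$.
\item Alice accepts or rejects, as a function of $\alpha,\mu,x,\sigma$.
\end{enumerate}
If $\alpha$ and $\beta$ are disjoint, some $\mu$ is accepted with probability $1$. If they intersect, every $\mu$ is rejected with probability at least $\gamma$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:codes} with $k=\lceil m/T\rceil$. Pad the inputs with zeros and cut them into blocks $\alpha^i,\beta^i\in\{0,1\}^T$, indexed by $i\in I$. For every $y\in\{0,1\}^T$, Alice computes a word $u_y\in U$ and Bob computes a word $v_y\in V$ such that, for all $i\in I$,
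\[
u_y(i)=\begin{cases}1&\text{if $\alpha^i$ intersects $y$,}\\0&\text{otherwise,}\end{cases}
\qquad
v_y(i)=\begin{cases}1&\text{if $\beta^i=y$,}\\0&\text{otherwise.}\end{cases}
\]
These exist by systematicity and are found by Gaussian elimination. The word $w=\sum_y u_yv_y$ lies in $W$. At a point $i\in I$ only the term $y=\beta^i$ can be nonzero, so $w(i)$ is $1$ if $\alpha^i$ intersects $\beta^i$ and is $0$ otherwise. Hence $\alpha$ and $\beta$ are disjoint exactly when $w$ vanishes on $I$.

Bob's symbol is $\sigma=(v_y(x))_y$. From it Alice computes $w(x)=\sum_y u_y(x)\sigma_y$. She accepts if $\mu\in W$, $\mu$ vanishes on $I$, and $\mu(x)=w(x)$.

If the inputs are disjoint, $\mu=w$ is always accepted. If they intersect, any $\mu$ that passes the first two tests is different from $w$. Then $\mu-w$ is a nonzero member of $W$, and the third test fails for at least a $\gamma$ fraction of the points $x$.
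\end{proof}

\section{Approximate Closest Pair}\label{sec:cp}

\begin{thm}[Detailed version of Theorem~\ref{thm:intro}]\label{thm:main}
Assume OVC. For all constants $\delta,r>0$ there is an $\varepsilon>0$ such that no $O(N^{2-\delta})$-time algorithm computes a $(1+\varepsilon)$-approximation to {\sc Bichromatic Closest Pair} in $\ell_r$ distance, even for vectors in $\{0,1\}^d$ with $d=O(\log N)$.
\end{thm}

On Boolean vectors the $\ell_r$ distance is the $r$-th root of the Hamming distance. So $r=1$ covers Hamming and Manhattan distance, and $r=2$ covers Euclidean distance.

\begin{proof}
We may assume $\delta<1$. Let $c$ be the constant that OVC provides for $\delta/2$, and let $(A,B)$ be an instance of {\sc Orthogonal Vectors} with $N$ vectors on each side and $m=c\log N$. Use Theorem~\ref{thm:MA} with $T=\lceil 4c\log p/(\gamma\delta)\rceil$, and write $n=|X|$. The number of messages available to Merlin is
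\[
p^n\leq p^{(m/T+1)/\gamma}=O(N^{\delta/4}).
\]

The new vectors have two coordinates for every $(x,\sigma)\in X\times\Sigma$, so their dimension is $2n|\Sigma|=O(\log N)$. For $\alpha\in A$, $\mu\in\F_p^X$, and $\beta\in B$, set
\[
a^{\alpha,\mu}_{x,\sigma}=\begin{cases}10&\text{if Alice accepts $(\alpha,\mu,x,\sigma)$,}\\01&\text{otherwise,}\end{cases}
\qquad
b^{\beta}_{x,\sigma}=\begin{cases}10&\text{if Bob sends $\sigma$ on $(\beta,x)$,}\\00&\text{otherwise.}\end{cases}
\]
Fix $x$. Each symbol that Bob does not send contributes $1$ to the Hamming distance. The symbol he does send contributes $0$ if Alice accepts and $2$ if she rejects. With $D=n(|\Sigma|-1)$, this gives
\[
\|a^{\alpha,\mu}-b^\beta\|_r^r=D+2n\cdot\Pr_x[\text{Alice rejects}].
\]
The minimum of this quantity over $\alpha,\mu,\beta$ equals $D$ if there is a disjoint pair. Otherwise it is at least $D+2\gamma n\geq(1+2\gamma/|\Sigma|)D$. Choose $\varepsilon>0$ with $(1+\varepsilon)^r<1+2\gamma/|\Sigma|$; this depends only on $\delta$ and $r$. A $(1+\varepsilon)$-approximation then distinguishes the two cases.

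List every $b^\beta$ exactly $p^n$ times, so that both sides have $N'=Np^n=O(N^{1+\delta/4})$ vectors.\footnote{Repeated vectors are easily avoided. Give each vector a serial number of $j=\lceil\log N'\rceil$ bits, written with $0\mapsto01$ and $1\mapsto10$. The two sides use separate new coordinates, and each is zero on the other's. Every bichromatic Hamming distance grows by exactly $2j=O(n)$, so the relative gap remains a positive constant.} Writing down the instance takes $N'\cdot\poly(\log N)$ time. An $O(N'^{\,2-\delta})$-time approximation algorithm would therefore solve {\sc Orthogonal Vectors} in time $O(N^{2-\delta/2})$, since $(1+\delta/4)(2-\delta)\leq2-\delta/2$. This contradicts the choice of $c$.
\end{proof}

The reduction is deterministic and makes one call to the algorithm. Thus the randomized form of OVC rules out randomized algorithms in the same way.

\section{Construction of the codes}\label{sec:codes}

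It remains to prove Theorem~\ref{thm:codes}. Fix $\theta=1/(2\cdot20^5)$ and a prime $p\geq72/\theta^6$, and write $\F=\F_p$.

For $h\geq4$, consider $4\times4$ matrices over $\F[t]/(t^h)$, with rows and columns indexed modulo $4$. Let $E_{a,b}$ be the matrix with a single $1$ in position $(a,b)$. For $i\in\mathbb{Z}/4$ and $s\in\F$, put
\[
e_i(s)=\Id+s\,t\,E_{i,i+1},\qquad H_i=\{e_i(s):s\in\F\}.
\]
Since $e_i(s)e_i(s')=e_i(s+s')$, each $H_i$ is a group of order $p$. Let $G=G_h$ be the finite group generated by $H_0,H_1,H_2,H_3$.

An \emph{$i$-line} is a coset $gH_i$. The \emph{degree} of $f:G\to\F$ on this line is the degree of the unique polynomial of degree less than $p$ that represents $s\mapsto f(ge_i(s))$. It does not depend on the base point $g$. Let $C_i$ be the linear space of functions $f:G\to\F$ that
\begin{enumerate}
\item[(i)] are constant on every $i$-line;
\item[(ii)] have degree less than $p/4$ on every $(i-1)$-line and every $(i+1)$-line;
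\item[(iii)] have degree less than $(1-\theta)p$ on every $(i+2)$-line.
\end{enumerate}
Our codes are $U=C_0$, $V=C_2$, and the space $W$ of functions that have degree less than $(1-\theta)p$ on every line.

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Put $\rho=\theta/p$ and $\gamma=\rho^2/p^{64}$. By Claim~\ref{claim:group}(c) below, we can take $X=G$ with $k/\rho^2\leq|G|\leq k/\gamma$. The codes are given by explicit linear equations, so bases can be computed in $\poly(k)$ time.

\emph{Multiplication.} Let $u\in U$ and $v\in V$. On a $0$-line or a $2$-line, one factor is constant and the other has degree less than $(1-\theta)p$. On a $1$-line or a $3$-line, the product has degree less than $p/2$. So $uv\in W$.

\emph{Distance.} This is Claim~\ref{claim:distance}, as $\gamma\leq\theta^6/2$.

\emph{Systematicity.} Call $J\subseteq G$ \emph{free} for a code if every function $J\to\F$ extends to a codeword. Subsets of free sets are free. By Claim~\ref{claim:rate}, Gaussian elimination finds a free set $J$ for $U$ and a free set $J'$ for $V$, each of size at least $\rho|G|$. Left multiplication maps $i$-lines to $i$-lines and preserves the parameter $s$, so $gJ'$ is free for $V$ for every $g\in G$. The average of $|J\cap gJ'|$ over $g$ is $|J||J'|/|G|\geq\rho^2|G|\geq k$. Try every $g$, and let $I$ consist of $k$ points of the largest intersection.
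\end{proof}

\subsection{The group}

\begin{claim}\label{claim:group}
\begin{enumerate}
\item[(a)] $H_i$ and $H_{i+2}$ commute and generate a group of order $p^2$.
\item[(b)] The group generated by $H_i,H_{i+1},H_{i+2}$ is isomorphic to the group of upper triangular matrices $x=(x_{ab})_{0\leq a,b\leq3}$ over $\F$ with unit diagonal. For $a=0,1,2$, right multiplication by $e_{i+a}(s)$ corresponds to adding $s$ times column $a$ to column $a+1$.
\item[(c)] Given $L\geq1$, one can list in $\poly(L)$ time a group $G_h$ with $L\leq|G_h|\leq p^{64}L$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) The product of $E_{i,i+1}$ and $E_{i+2,i+3}$ is zero in either order.

(b) The map $x\mapsto\sum_{a\leq b}x_{ab}\,t^{b-a}E_{i+a,i+b}$ is a homomorphism, and it is injective because $h\geq4$. It sends the matrices $\Id+sE_{a,a+1}$, which generate the triangular group, to $e_{i+a}(s)$.

(c) Over $\F[t]$, the $j$-th power of $e_0(1)e_1(1)e_2(1)e_3(1)$ is $t^{4j}E_{0,0}$ plus terms of lower degree, for $j\geq1$. So the powers with $0\leq4j<h$ are distinct in $G_h$, and $|G_h|\geq h/4$. On the other hand $|G_4|\leq p^{64}$, and $|G_{h+1}|\leq p^{16}|G_h|$ by reduction modulo $t^h$. List $G_4,G_5,\dots$ by breadth-first search, and stop at the first one of size at least $L$.
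\end{proof}

\subsection{Rate}

\begin{claim}\label{claim:rate}
For every $i$, we have $\dim C_i\geq\theta|G|/p$.
\end{claim}

\begin{proof}
Let $K$ be the group of order $p^6$ generated by $H_{i-1},H_i,H_{i+1}$. In the coordinates of Claim~\ref{claim:group}(b), right multiplication changes only the following entries:
\begin{align*}
e_{i-1}(s)&:\quad x_{01}\mapsto x_{01}+s;\\
e_{i}(s)&:\quad x_{02}\mapsto x_{02}+sx_{01},\quad x_{12}\mapsto x_{12}+s;\\
e_{i+1}(s)&:\quad x_{03}\mapsto x_{03}+sx_{02},\quad x_{13}\mapsto x_{13}+sx_{12},\quad x_{23}\mapsto x_{23}+s.
\end{align*}
Hence the five functions
\[
x_{01},\qquad x_{02}-x_{01}x_{12},\qquad x_{03},\qquad x_{13},\qquad x_{23}
\]
are constant on $i$-lines and have degree at most $1$ on $(i\pm1)$-lines. Together they map $K$ onto $\F^5$. The monomials in these five functions with all exponents less than $p/20$ are therefore linearly independent on $K$. There are at least $(p/20)^5=2\theta p^5$ of them, and each satisfies (i) and (ii) on $K$.

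Every line in (i) or (ii) lies inside one coset $gK$. So we may choose a combination of these monomials separately on each of the $|G|/p^6$ cosets, identifying $gK$ with $K$ through a fixed representative. Thus the functions satisfying (i) and (ii) form a space of dimension at least $2\theta|G|/p$.

On a single line, condition (iii) sets at most $\theta p$ coefficients to zero. If $f$ satisfies (i), then Claim~\ref{claim:group}(a) gives
\[
f\bigl(g\,e_i(s')\,e_{i+2}(s)\bigr)=f\bigl(g\,e_{i+2}(s)\,e_i(s')\bigr)=f\bigl(g\,e_{i+2}(s)\bigr).
\]
So it is enough to impose (iii) on one line in each of the $|G|/p^2$ cosets of $H_iH_{i+2}$. This amounts to at most $\theta|G|/p$ linear equations, which leaves dimension at least $\theta|G|/p$.
\end{proof}

\subsection{Distance}

We use one fact about orthogonal projections $P,P'$ on a Euclidean space. For $0<\lambda<1$, the following are equivalent:
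\begin{enumerate}
\item[(A)] $PP'P$ has no eigenvalue in the open interval $(\lambda^2,1)$.
\item[(B)] $\|(\Id-P)P'\phi\|\leq\lambda\|(\Id-P')\phi\|$ for every $\phi$ in the image of $P$.
\end{enumerate}
To see this, let $M=PP'P$, a symmetric operator with eigenvalues in $[0,1]$. The squares of the two sides of (B) are $\langle\phi,M(\Id-M)\phi\rangle$ and $\lambda^2\langle\phi,(\Id-M)\phi\rangle$. Now diagonalize $M$ on the image of $P$. Note that (A) is symmetric in $P$ and $P'$, because $(PP')(P'P)$ and $(P'P)(PP')$ have the same nonzero eigenvalues.

\begin{claim}\label{claim:distance}
Every nonzero $w\in W$ is nonzero on at least $\theta^6|G|/2$ points.
\end{claim}

\begin{proof}
Work in $\mathbb{R}^G$ with the standard inner product. Let $P_i$ be the orthogonal projection that averages a function over each $i$-line, and let $Q_i=\Id-P_i$. Put $\lambda=1/\sqrt p$.

\medskip
\emph{Step 1: two adjacent directions.}
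The operators $P_i$ and $P_{i+1}$ act separately on each coset of the group generated by $H_i$ and $H_{i+1}$. By Claim~\ref{claim:group}(b), such a coset has coordinates $(a,y,z)=(x_{01},x_{12},x_{02})\in\F^3$. The $i$-lines are $(a+s,y,z)$ and the $(i+1)$-lines are $(a,y+s,z+sa)$. A function in the image of $P_i$ has the form $\phi(y,z)$, and
\[
(P_iP_{i+1}\phi)(y,z)=\mathop{\mathbb{E}}_{a,s\in\F}\phi(y+s,z+sa).
\]
Separating $s=0$ from $s\neq0$, we see that this operator is $R+(\Id-R')/p$. Here $R$ averages over $(y,z)$ and $R'$ averages over $z$ only. Its eigenvalues are $1$ on constants, $0$ on mean-zero functions of $y$, and $1/p$ on the kernel of $R'$. So (A) holds for $P_i,P_{i+1}$ in either order, and (B) gives
\begin{equation}\label{eq:local}
\|Q_iP_j\phi\|\leq\lambda\|Q_j\phi\|\qquad\text{whenever $j=i\pm1$ and $P_i\phi=\phi$.}
\end{equation}

\emph{Step 2: all four directions.}
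By Claim~\ref{claim:group}(a), $\Pi=P_0P_2$ and $\Pi'=P_1P_3$ are products of commuting orthogonal projections, so they are orthogonal projections. We check (B) for this pair, with $6\lambda$ in place of $\lambda$.

Let $\phi$ be in the image of $\Pi$, and put $\psi=\Pi'\phi$ and $\Delta=\|\phi-\psi\|$. Since $Q_1\psi=Q_3\psi=0$, both $\|Q_1\phi\|$ and $\|Q_3\phi\|$ are at most $\Delta$. Fix $i\in\{0,2\}$ and write
\[
P_3\phi=\xi+\eta,\qquad\text{where }\xi=P_iP_3\phi\text{ and }\eta=Q_iP_3\phi.
\]
By \eqref{eq:local}, $\|\eta\|\leq\lambda\Delta$. Also $\phi-\xi=P_iQ_3\phi$ has norm at most $\Delta$, so $\|Q_1\xi\|\leq2\Delta$. Applying \eqref{eq:local} to $\xi$ gives $\|Q_iP_1\xi\|\leq2\lambda\Delta$. As $\psi=P_1\xi+P_1\eta$, we get $\|Q_i\psi\|\leq3\lambda\Delta$. Therefore
\[
\|(\Id-\Pi)\psi\|=\|Q_0\psi+P_0Q_2\psi\|\leq6\lambda\Delta.
\]

By (A), the operator $M=\Pi\,\Pi'\,\Pi$ has no eigenvalue in $(36/p,1)$. A vector fixed by a product of orthogonal projections is fixed by each of them. So a function fixed by $M$ is constant on every line, and hence constant, because the $H_i$ generate $G$. Thus all eigenvalues of $M$ on mean-zero functions are at most $36/p$.

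\medskip
\emph{Step 3: the support of a codeword.}
Let $S$ be the support of $w$. On a line that meets $S$, the word $w$ is a nonzero polynomial of degree less than $(1-\theta)p$, so at least $\theta p$ points of that line are in $S$. In other words, $P_i\one_S\geq\theta\one_S$ pointwise for every $i$. Averaging preserves pointwise inequalities, and $M$ is a product of six of the $P_i$. Hence $M\one_S\geq\theta^6\one_S$. Splitting $\one_S$ into its mean and a mean-zero part, we obtain
\[
\theta^6|S|\leq\langle\one_S,M\one_S\rangle\leq\frac{|S|^2}{|G|}+\frac{36}{p}|S|.
\]
Since $36/p\leq\theta^6/2$, it follows that $|S|\geq\theta^6|G|/2$.
\end{proof}

\end{document}
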